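\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\D}{{\rm D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\up}{|{\uparrow}\rangle}
\newcommand{\dn}{|{\downarrow}\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf On Minimal Off-Shell Nordstr\"om Supergravity and Its Action\\[2pt]
in Eleven and Ten Dimensional Superspaces}\\[10mm]
ABSTRACT\\[4mm]
\parbox{142mm}{We construct irreducible off-shell Nordstr\"om supergravity,
with a local action, in the 11D, $\cN=1$ and 10D, $\cN=2$A superspaces. Two
constraints reduce the $2^{31}+2^{31}$ components of the scalar superfield to
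$32{,}768+32{,}768$, the least number that thirty-two supersymmetries allow.
The constraints are solved by one unconstrained real prepotential. The action
yields Nordstr\"om's equation $R=0$ to all orders in the scalar graviton. In
suitable variables it is free, and it describes a ghost-free massless multiplet
containing higher spins. For the 10D, $\cN=1$ and $\cN=2$B superspaces we find
multiplets of minimal size and prove that no action of this kind exists.}
\end{center}

\section{Introduction}

In Nordstr\"om's theory of gravitation \cite{Nord} the metric is conformally
flat and the vacuum field equation is the vanishing of the scalar curvature
\cite{EF}. Gates, Hu, Jiang and Mak \cite{G1,G2} proposed its supersymmetric
extensions as a testing ground for the off-shell problem in eleven and ten
dimensions. They expressed the linearized geometry of four superspaces, and the
component transformation laws, through an unconstrained scalar superfield
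$\Psi$. The algebra closes off shell, but the multiplets are highly reducible
and no action is given. Both problems were left open in those papers.

Later work determined the full Lorentz content of the unconstrained superfields
\cite{G3,G4} and the associated Weyl transformations \cite{G5}. In \cite{G4} the
size of the smallest off-shell multiplet in a given dimension is posed as an
open question. For thirty-two supercharges, reduction to one dimension gives
the lower bound $32{,}768+32{,}768$ \cite{GR,G2}.

Several older lines of work are close to ours. At non-zero mass, superfields
are reduced by superspin projectors \cite{Sok,SG}. The Casimir operators in
higher dimensions, and the reduction of the massive scalar superfield, were
studied in \cite{FV,KV,PZ}. These projectors contain inverse powers of $\Box$,
so they do not by themselves provide a local massless theory. An off-shell
action for linearized 10D, $\cN=1$ supergravity is known \cite{HNV}, but it uses
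a tensor prepotential in addition to a scalar. Pure spinor actions in eleven
dimensions \cite{Ced} have infinitely many component fields. Finally, the form
of our action resembles that of the vector multiplet with eight supercharges in
terms of Mezincescu's prepotential \cite{Mez}. The new ingredient here is
control of the behavior at $\Box=0$, which leads to the following results.

\begin{itemize}
\item[(a.)] In the 11D, $\cN=1$ and 10D, $\cN=2$A superspaces, the constraints
(\ref{con}) define an irreducible off-shell Nordstr\"om multiplet with
$32{,}768+32{,}768$ components, for each choice of a sign $\varepsilon$. The
lower bound is therefore attained.
\item[(b.)] These multiplets have the local action (\ref{act}), with all
thirty-two supersymmetries manifest. Its gravitational part is exactly the
non-linear Nordstr\"om action, and it has no ghosts.
\item[(c.)] In the 10D, $\cN=1$ and $\cN=2$B superspaces, the minimal sizes are
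those in Table \ref{tab}. No linear off-shell constraints on any number of
scalar superfields of dimension zero allow a non-zero local quadratic action of
second order.
\item[(d.)] In eleven dimensions, the two multiplets in (a.) are the only
irreducible Nordstr\"om multiplets with such an action, and the action is
unique up to a factor.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Superspace & Components in \cite{G2} & Minimal number & Second order action\\
\midrule
11D, $\cN=1$ & $2^{31}+2^{31}$ & $32{,}768+32{,}768$ & yes\\
10D, $\cN=2$A & $2^{31}+2^{31}$ & $32{,}768+32{,}768$ & yes\\
10D, $\cN=2$B & $2^{32}+2^{32}$ & $32{,}768+32{,}768$ & no\\
10D, $\cN=1$ & $2^{15}+2^{15}$ & $5{,}632+5{,}632$ & no\\
\bottomrule
\end{tabular}
\caption{Real bosonic and fermionic components of Nordstr\"om multiplets.}
\label{tab}
\end{table}

These results do not give an off-shell form of the supergravity theory of
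\cite{CJS}, and so they do not conflict with the no-go arguments of \cite{RT}.
The spectrum contains higher spins, which we show to be unavoidable for an 11D
scalar superfield. Also, like Nordstr\"om's vacuum theory, ours becomes free
after a field redefinition.

The paper is arranged as follows. Chapter two gives a criterion for the
locality of a superspace operator and explains how components are counted.
Chapter three proves (a.) and (b.). Chapter four treats the chiral superspaces
and proves (c.) and (d.). Chapter five contains our conclusions.

\section{Superspace Perspective On Constraints And Locality}

\subsection{Recollection of the Flat Algebra}

Let $d$ be the spacetime dimension and $n$ the number of real supercharges. Put
$p_{\un a}=-i\partial_{\un a}$, so that $\Box=(p^0)^2-p^ip^i$. After a change of
basis and a constant rescaling, the flat spinor derivatives of \cite{G2} obey
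\begin{equation}
\{\D_\alpha,\D_\beta\}=2\,(p^0\,{\bf 1}+p^i\gamma_i)_{\alpha\beta}~,
\end{equation}
where $\gamma_1,\dots,\gamma_{d-1}$ are real symmetric $n\times n$ matrices
with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$.

Let $\cA$ be the complex algebra generated by the $\D$'s, of dimension $1/2$,
and the $p$'s, of dimension one. Its elements are the local supersymmetric
operators. Giving $p$ a numerical value, which may be complex, produces an
algebra $\cA_p$ of dimension $2^n$. Every superfield of momentum $p$ is
$X\,\delta(\theta)e^{ipx}$ for a unique $X\in\cA_p$, where
$\delta(\theta)\propto\theta^1\cdots\theta^n$. We thus identify these
superfields with $\cA_p$, on which operators act from the left.

On even operators, complex conjugation is the antilinear automorphism
$\D\to i\D$, $p\to-p$. Integration by parts gives the transposition
\begin{equation}
p^T=-p~,\qquad
(\D_{\alpha_1}\cdots\D_{\alpha_{2k}})^T=(-1)^k\,\D_{\alpha_{2k}}\cdots\D_{\alpha_1}~.
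\label{tr}
\end{equation}

Write $p^\pm=p^0\pm p^1$, and let $\D^\pm_j$, $j=1,\dots,n/2$, be the components
of $\D$ with $\gamma_1=\pm1$. Most of our calculations take place on the line of
momenta
\begin{equation}
\ell:\qquad p^+=1~,\qquad p^-=t~,\qquad p^2=\dots=p^{d-1}=0~.
\end{equation}
Here $\Box=t$. The point $t=1$ is a rest frame and the point $t=0$ is null. On
$\ell$ we write $a_j=\D^+_j$ and $b_j=\D^-_j$, so that
\begin{equation}
\{a_j,a_k\}=2\delta_{jk}~,\qquad \{a_j,b_k\}=0~,\qquad
\{b_j,b_k\}=2t\,\delta_{jk}~.
\end{equation}
We denote ordered monomials by $a_Ib_J$, the algebra of the $a$'s by $\Cl(a)$,
and the product $b_1\cdots b_{n/2}$ by $\omega$. At rest, $\cA_p$ is the full
matrix algebra of a Fock space $\bS$ of dimension $2^{n/2}$. The rotation group
$\Spin(d-1)$ acts on $\bS$ through bilinears in the $\D$'s.

Let $G$ be the product of the complex Lorentz group and the dilatations
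$\D\to s\D$, $p\to s^2p$. It has three orbits on momenta: the set $\Box\neq0$,
the non-zero null vectors, and the origin. The line $\ell$ meets the first two.
A dilatation combined with a boost acts on $\ell$ by
\begin{equation}
a\to a~,\qquad b\to\lambda b~,\qquad t\to\lambda^2t~,\qquad \lambda=s^2~.
\label{scale}
\end{equation}
It multiplies a Lorentz invariant operator of dimension $\Delta$ by
$\lambda^\Delta$. Call $\kappa$ the element (\ref{scale}) with $s=i$. At rest it
acts as conjugation by $\omega$. An element of $G$ that fixes the rest momentum
has $s^4=1$, so the stabilizer of that momentum is generated by $\Spin(d-1)$
and $\kappa$.

\subsection{A Criterion for Locality}
\label{loc}

{\em Let $\Delta$ be an integer, and let $X_1=\sum c_{IJ}\,a_Ib_J$ be a rotation
invariant operator at rest. Suppose that $\Delta-|J|$ is even and non-negative
in every term. Then $X_1$ is the rest frame value of a unique Lorentz invariant
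operator $X\in\cA$ of dimension $\Delta$, and on $\ell$}
\begin{equation}
X=\sum c_{IJ}\;t^{(\Delta-|J|)/2}\,a_Ib_J~.
\label{ext}
\end{equation}

To prove this, note that $\kappa X_1=(-1)^\Delta X_1$. Thus $X_1$ transforms
under the whole stabilizer as an invariant operator of dimension $\Delta$ must.
It therefore extends uniquely and covariantly to a regular function on the
orbit $\Box\ne0$, that is, to an element $X$ of $\cA[\Box^{-1}]$. Formula
(\ref{ext}) follows from (\ref{scale}).

Let $k\geq0$ be the least integer with $\Box^kX\in\cA$, and suppose $k>0$. Then
$\Box^kX$ is not divisible by the irreducible polynomial $\Box$, so it is
non-zero at some non-zero null vector. By covariance it is non-zero at the point
$t=0$ of $\ell$. But (\ref{ext}) has no pole there, so $\Box^kX$ vanishes at
that point. This contradiction shows that $k=0$.

\subsection{Counting Components}
\label{count}

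Consider $r$ real scalar superfields $\Phi^1,\dots,\Phi^r$ of dimension zero.
For the Nordstr\"om multiplets $r=1$, except in the 2B case, where the
superfield is complex and $r=2$. A system of linear constraints is a left
submodule $\cI\subset\cA^r$ stable under $G$ and complex conjugation. The
component fields $X\Phi^i|$, modulo the constraints, form the module
$M=\cA^r/\cI$. Supersymmetry acts on them by left multiplication with
$\D_\alpha$. The solutions of momentum $p$ form the dual of the fiber $M_p$.

We call the multiplet {\em off-shell} if $M\neq0$ and no non-zero component is
annihilated by a non-zero polynomial in $p$. This allows Bianchi identities and
excludes wave equations. For example, let $X\neq0$ be a real Lorentz invariant
operator of definite dimension and let $U$ be unconstrained. Then $\Phi=XU$
defines an off-shell multiplet, with $M\cong\cA X\subset\cA$.

A finitely generated torsion-free module over a polynomial ring is locally free
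outside a set of codimension at least two. For an off-shell multiplet this set
is $G$-invariant, so it contains at most the origin. It follows that $\dim M_p$
is the same for all $p\neq0$; this is the number of components. It also follows
that the solutions depending polynomially on $p$ span all solutions at each
$p\neq0$. Moreover, by covariance and the absence of torsion, $\cI$ is
determined by its value at rest.

The fiber at rest is a module over a matrix algebra, so it has the form
\begin{equation}
V=\bS\otimes Y~,\qquad Y\subset(\bS^*)^{\oplus r}~,
\label{V}
\end{equation}
where the $\Spin(d-1)$ representation $Y$ is the superspin content. There are
$2^{n/2}\dim Y$ components. Half of them are bosonic, since $a_1$ is odd and
invertible. For $n=32$ this is the lower bound quoted in the introduction, in
the form attributed to Siegel in \cite{G4}. A multiplet with $\dim Y=1$ is
irreducible. For $r=1$, the value of $\cI$ at rest is the annihilator of a
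subspace $Z\cong Y^*$ of $\bS$, which is stable under rotations and $\omega$.

We shall also use the standard fact that the Fock space of sixteen Clifford
generators in the spinor representation of $\Spin(9)$ is
\begin{equation}
\{256\}=\big(\{44\}\oplus\{84\}\big)\oplus\{128\}~,
\label{256}
\end{equation}
where the two summands are the eigenspaces of the product of all the
generators. This is the spectrum of \cite{CJS}.

\section{Eleven Dimensional And Type 2A Considerations}

The construction has four steps:
\begin{itemize}
\item[(1.)] find a local operator $\Sigma$ that has rank one at rest,
\item[(2.)] find the constraints solved by $\Phi=\Sigma U$,
\item[(3.)] write the action and determine its spectrum, and
\item[(4.)] relate $\Phi$ to the non-linear Nordstr\"om geometry.
\end{itemize}

\subsection{11D, $\cN=1$ Prepotential: Step 1}

The matrix $C=\gamma_1\cdots\gamma_{10}$ is real and antisymmetric, squares to
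$-1$, and anticommutes with each $\gamma_i$. It is the invariant spinor metric.
Define
\begin{equation}
\cK=\frac i4\,C^{\alpha\beta}\D_\alpha\D_\beta~,\qquad
F=\frac1{15!}\;\cK\prod_{j=1}^{7}\big(\cK^2-j^2\,\Box\big)~.
\end{equation}
Both operators are real, symmetric and Lorentz invariant. Since $C$ exchanges
the eigenspaces of $\gamma_1$, the basis of the $\D^-_j$ can be chosen so that
on $\ell$
\begin{equation}
\cK=\frac12\sum_{j=1}^{16}s_j~,\qquad s_j=i\,a_jb_j~,\qquad
s_j^2=t~,\qquad [s_j,s_k]=0~.
\end{equation}

At rest, $\cK$ has eigenvalues $8-k$ on $\bS$, with $k=0,\dots,16$. The two
extreme eigenspaces are spanned by the vectors $\up$ and $\dn$ on which all
$s_j=+1$ and all $s_j=-1$, respectively. Being one dimensional, they are
$\Spin(10)$ singlets. The sixteen lowering operators form a chiral spinor, so the
$k$-th eigenspace is $\Lambda^k\{16\}$. Because
$8\prod_{j=1}^7(64-j^2)=15!$, we have
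\begin{equation}
F\up=\up~,\qquad F\dn=-\dn~,
\end{equation}
and $F$ vanishes on the other eigenspaces. By covariance,
$\cK^2F=64\,\Box F$ at every momentum.

Now fix a sign $\varepsilon=\pm1$ and put
\begin{equation}
W=\D^+_1\D^+_2\cdots\D^+_{16}~,\qquad
\chi=\varepsilon\,(p^+)^{-8}\,W~,\qquad P_\pm=\tfrac12(1\pm\chi)~.
\end{equation}
We order the factors so that $W=+1$ on $\{44\}\oplus\{84\}$ in the Fock space of
the $a$'s. The operator $\chi$ is real and symmetric. It is invariant under the
boost along $x^1$ and under the null rotations that fix all the $\D^+_j$. These
transformations carry $\ell$ onto the whole region $p^+\neq0$. Hence the
relations
\begin{equation}
\chi^2=1~,\qquad \chi\,\cK=-\cK\,\chi~,
\end{equation}
which are immediate on $\ell$, hold throughout that region.

By itself $\chi$ is neither local nor Lorentz invariant, but the product
$\chi F$ is both. At rest $\chi$ exchanges the lines spanned by $\up$ and $\dn$.
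So $\chi F$ acts within the span of two singlets and vanishes on its invariant
complement, which makes it rotation invariant. Next, $\chi$ contains no $b$'s,
and $F$ is an odd polynomial of degree fifteen in $\cK$. Every term of $\chi F$
therefore contains an odd number of $b$'s, at most fifteen. The criterion of
section \ref{loc} applies with $\Delta=15$. The operator it produces agrees with
$\chi F$ on $\ell$ by (\ref{scale}), and hence wherever $p^+\neq0$. We conclude
that
\begin{equation}
\Sigma\;=\;P_+F\;=\;\frac1{2\cdot15!}
\Big(1+\varepsilon\,\frac{\D^+_1\cdots\D^+_{16}}{(p^+)^8}\Big)\,
\cK\prod_{j=1}^{7}\big(\cK^2-j^2\,\Box\big)
\label{Sig}
\end{equation}
{\em is a real, Lorentz invariant, polynomial differential operator of dimension
fifteen.} At rest it has rank one on $\bS$. It satisfies
\begin{equation}
\cK^2\Sigma=64\,\Box\,\Sigma~,\qquad \Sigma^T=P_-F~,\qquad
\cK\Sigma=P_-\cK F=(\cK\Sigma)^T~.
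\label{ids}
\end{equation}

We also need the null point of $\ell$. There $s_j^2=0$, so
$F=\cK^{15}/15!=2^{-15}\sum_j\prod_{k\neq j}s_k$. Using $\prod_ks_k=W\omega$ and
$b_j=-i\,a_js_j$, we find
\begin{equation}
\cK F=2^{-12}\,W\omega~,\qquad F\,b_j=-i\,2^{-15}\,a_jW\omega
\qquad\quad(t=0)~.
\label{null}
\end{equation}

\subsection{11D, $\cN=1$ Constraints And Components: Step 2}

Let $U$ be an unconstrained real scalar superfield, and define the multiplet by
\begin{equation}
\Phi=\Sigma\,U~.
\label{Phi}
\end{equation}
It is off-shell and has $\dim Y=1$. By section \ref{count}, {\em it is
irreducible and has $32{,}768+32{,}768$ components.} We now show that at every
non-zero momentum, null momenta included, (\ref{Phi}) is the general solution of
\begin{equation}
8\,\cK\,\D_\alpha\Phi=7\,\D_\alpha\,\cK\Phi~,\qquad\quad
\D^+_1\cdots\D^+_{16}\,\Phi=\varepsilon\,(p^+)^8\,\Phi~,
\label{con}
\end{equation}
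where the second equation is imposed in all Lorentz frames.

On $\ell$ we have $[\cK,a_j]=-ib_j$ and $[\cK,b_j]=it\,a_j$, which give
\begin{equation}
8\cK a_j-7a_j\cK=a_j(\cK-8s_j)~,\qquad 8\cK b_j-7b_j\cK=b_j(\cK-8s_j)~.
\label{c1}
\end{equation}
At rest $\cK-8s_j$ annihilates $\up$ and $\dn$. By covariance $\Sigma U$ obeys
the first constraint identically. It obeys the second because
$\chi\Sigma=\Sigma$ and $\Sigma$ is Lorentz invariant.

For the converse it suffices to work on $\ell$. By (\ref{c1}) the constraints
imply
\begin{equation}
b_j\Phi=-\frac i8\,a_j\,\cK\Phi~,\qquad b_j\,\cK\Phi=-8it\,a_j\Phi~,\qquad
\chi\Phi=\Phi~,\qquad \chi\,\cK\Phi=-\cK\Phi~.
\label{rules}
\end{equation}
These rules reduce every component to the fields $X\Phi|$ with
$X\in\Cl(a)P_+$ and $X\cK\Phi|$ with $X\in\Cl(a)P_-$. They also give the
supersymmetry variations of all these fields. The space of solutions therefore
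has dimension at most $2^{15}+2^{15}=2^{16}$.

For $t\neq0$ the image $\Sigma\cA_p$ has dimension $2^{16}$, since $\Sigma$ has
rank one on $\bS$. For $t=0$, (\ref{null}) gives
\begin{equation}
\Sigma\,b_1\Cl(a)=P_+\Cl(a)\,\omega~,\qquad
\cK\,\Sigma\cA_p=P_-\Cl(a)\,\omega~.
\label{im}
\end{equation}
Both spaces have dimension $2^{15}$, and $\cK$ annihilates the first. So the
image of $\Sigma$ again has dimension at least $2^{16}$, which proves the
converse. It also shows that $P_+\Cl(a)\,\omega$ is the entire kernel of $\cK$ on
that image.

Under $\Spin(10)$ the components form $\bigoplus_k\Lambda^k\{16\}$. The lowest
ones are the scalar graviton $\varphi=\Phi|$, the gravitino trace, proportional
to $\D_\alpha\Phi|$, and the fields $K$, $K_{[3]}$, $K_{[4]}$ of \cite{G2},
formed here from $\D_\alpha\D_\beta\Phi|$. The last two now obey Bianchi
identities,
\begin{equation}
\partial^{\un a}K_{\un a\un b\un c}=0~,\qquad
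\partial_{[\un a}K_{\un b\un c\un d\un e]}=0~.
\end{equation}
Indeed, at rest the left sides are given by the operators $\D\gamma_{ij}\D$ and
$\D C\gamma_{ijkl}\D$. These commute with $\cK$, so they act on $\up$ and $\dn$ by
numbers. The numbers form an invariant two-form and four-form of $\Spin(10)$, and
hence vanish. Thus $K_{[4]}$ is the field strength of a three-form, and
$K_{[3]}$ is dual to the field strength of a seven-form.

\subsection{11D, $\cN=1$ Action And Spectrum: Step 3}

Our action is
\begin{equation}
\boxed{~S[U]=\frac1{16}\int d^{11}x\,d^{32}\theta\;\,U\,\cK\,\Sigma\,U~}
\label{act}
\end{equation}
It is local, real and super-Poincar\'e invariant. Since $\cK\Sigma$ is
symmetric, it is unchanged by $U\to U+\Lambda$ whenever $\Sigma\Lambda=0$, so it
depends only on $\Phi$. Its field equation is
\begin{equation}
\cK\,\Phi=0~,
\label{eom}
\end{equation}
which implies $\Box\Phi=0$ by (\ref{ids}).

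To normalize the measure, introduce the real local operator
$\Pi=\frac18\Sigma\cK$ of dimension sixteen. Only the product of all thirty-two
$\D$'s contributes to $\Pi(\delta(\theta)f(x))|$. Its coefficient in $\Pi$ is a
constant by dimension, and it is non-zero because (\ref{null}) gives
\begin{equation}
\Pi=2^{-15}\,\varepsilon\,P_+\,\omega=2^{-16}\,(W+\varepsilon)\,\omega
\qquad\quad(t=0)~.
\label{Pi0}
\end{equation}
We may therefore fix the real constants in $\delta(\theta)$ and $d^{32}\theta$
by requiring $\Pi(\delta(\theta)f)|=f$ and $\int d^{32}\theta\,\delta(\theta)=1$.

The dependence of the action on $\varphi=\Phi|$ can now be found exactly. Put
$U_\varphi=\frac18\cK(\delta(\theta)\varphi)$, so that
$\Sigma U_\varphi|=\varphi$. For any $U'$, (\ref{ids}) gives
\begin{equation}
\frac18\int d^{11}x\,d^{32}\theta\;U_\varphi\,\cK\Sigma\,U'
=\int d^{11}x\;\varphi\,\Box\,(\Sigma U')|~.
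\end{equation}
Applying this to $U'=U_\varphi$ and to $U'=U-U_\varphi$, we obtain
\begin{equation}
S[U]=\frac12\int d^{11}x\;\varphi\,\Box\,\varphi\;+\;S[U-U_\varphi]~.
\label{split}
\end{equation}
The last term depends only on $\Phi-\Pi(\delta(\theta)\varphi)$. This is an
arbitrary member of the multiplet with vanishing lowest component, and it can be
varied independently of $\varphi$. So the scalar graviton has an ordinary second
order kinetic term, although $\Sigma$ has high order.

By (\ref{im}), the solutions of (\ref{eom}) at a null momentum form the space
$P_+\Cl(a)\,\omega$. The translations of the little group shift the $a$'s by
$b$'s, so they act trivially on it. By (\ref{256}) its $\Spin(9)$ content is
\begin{equation}
\varepsilon=+1:\quad\big(\{44\}\oplus\{84\}\big)\otimes\{256\}~,\qquad\qquad
\varepsilon=-1:\quad\{128\}\otimes\{256\}~.
\label{spec}
\end{equation}
In each case there are $16{,}384+16{,}384$ states. The largest helicities are
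$4$ and $7/2$, respectively. For $\varepsilon=-1$ the states form one
irreducible supermultiplet, whose only scalar is the Nordstr\"om graviton.

To check for ghosts, add a source term $\int J\Phi$. The field equation becomes
$\cK\Phi=-8\Sigma^TJ$, and multiplication by $\cK$ gives
\begin{equation}
\Box\,\Phi=-\Pi\,J~.
\end{equation}
The propagators of all components thus have at most simple poles. For two
bosonic components $X\Phi|$ and $X'\Phi|$, the residue at $t=0$ is
$(X'\,\Pi X^\dagger\delta(\theta))|$, where $X^\dagger$ is the conjugate of
$X^T$. By (\ref{Pi0}), terms of $X$ or $X'$ containing a $b$ do not contribute.
For $X,X'\in\Cl(a)$ the residue is
\begin{equation}
\tfrac1{128}\,{\rm tr}\big(X'P_+X^\dagger\big)~,
\end{equation}
with the trace taken in the Fock space of the Hermitian operators $a_j$. This
form is positive semi-definite and equals one on $\varphi$. Hence all bosonic
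states have positive norm. So do the fermionic states, which are their images
under a supercharge with positive square.

The higher spins in (\ref{spec}) cannot be avoided by choosing other equations.
Suppose any linear super-Poincar\'e covariant equations for an 11D scalar
superfield have a non-zero solution at $t=0$. The components there form a
$\Cl(a)$ module $\{256\}\otimes Y'$, which contains the non-zero singlet
$\varphi$. So $Y'$ contains $\{44\}$, $\{84\}$ or $\{128\}$, and a helicity of at
least three occurs.

\subsection{11D, $\cN=1$ Non-Linear Geometry: Step 4}

In this step the spinor conventions are those of \cite{G2}. We complete the
linearized derivatives of that paper to a finite super-Weyl rescaling of flat
superspace (compare \cite{Howe,G5}),
\begin{align}
\nabla_\alpha&=e^{\Psi/2}\Big[\D_\alpha+\tfrac1{10}
(\gamma^{\un d\un e})_\alpha{}^\beta(\D_\beta\Psi)\,{\cal M}_{\un d\un e}\Big]~,
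\nonumber\\
\nabla_{\un a}&=e^{\Psi}\Big[\partial_{\un a}+\tfrac i4
(\gamma_{\un a})^{\alpha\beta}(\D_\alpha\Psi)\D_\beta
-(\partial_{\un c}\Psi)\,{\cal M}_{\un a}{}^{\un c}\Big]~,
\label{nab}
\end{align}
and we tie $\Psi$ to the multiplet, for $\varphi>-1$, by
\begin{equation}
e^{-(d-2)\Psi/2}=1+\Phi=1+\Sigma\,U~.
\label{exp}
\end{equation}
The Bianchi identities hold for every $U$, because (\ref{nab}) are explicit
operators. The local supersymmetry algebra therefore closes without field
equations.

A torsion of dimension $k$ is $e^{k\Psi}$ times a polynomial of dimension $k$ in
the derivatives of $\Psi$. For $k=0$ this polynomial is constant and for $k=1/2$
it is linear. The torsions of these dimensions found in \cite{G2} thus become
exact when $\D_\alpha\Psi$ is replaced by $\nabla_\alpha\Psi$. In particular,
\begin{equation}
T_{\alpha\beta}{}^{\un c}=i(\gamma^{\un c})_{\alpha\beta}~,\qquad
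T_{\alpha\un b}{}^{\un b}=\tfrac{33}4\,\nabla_\alpha\Psi~.
\end{equation}
The geometry determines $\Psi$ up to a constant, which is fixed by
$\Psi\to0$ at infinity. It then determines the flat derivatives through
(\ref{nab}). Consequently the constraints and the action do not depend on the
coordinates or Lorentz frame in which the geometry is presented.

The component metric is $g_{\un m\un n}=(1+\varphi)^{4/(d-2)}\eta_{\un m\un n}$.
With the convention that spheres have positive curvature, it obeys
$\sqrt{-g}\,R=-\frac{4(d-1)}{d-2}(1+\varphi)\Box\varphi$. Up to a surface term,
(\ref{split}) is therefore
\begin{equation}
S=-\frac{d-2}{8(d-1)}\int d^dx\,\sqrt{-g}\,R\;+\;S[U-U_\varphi]~.
\label{EH}
\end{equation}
The first term is the full Nordstr\"om action, with the sign that gives the
scalar graviton positive energy. In terms of $\Psi$, the field equation
(\ref{eom}) is
\begin{equation}
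C^{\alpha\beta}\D_\alpha\D_\beta\Psi
=\tfrac{d-2}2\,C^{\alpha\beta}(\D_\alpha\Psi)(\D_\beta\Psi)~.
\end{equation}
{\em Together with the constraints it implies $R=0$ exactly.}

\subsection{Adaptation To 10D, $\cN=2$A: Steps 1--4}

Setting $p^{10}=0$ turns the 11D algebra into the 2A algebra. The operator
$\Sigma$ remains local, real and Lorentz invariant. The operator $\cK$ becomes a
multiple of $C^{\alpha\dot\beta}\D_\alpha\D_{\dot\beta}$, which defines the field
$N$ of \cite{G2}. Since $\ell$ lies in the hyperplane $p^{10}=0$, the
constraints, the count, the action and the positivity argument are unchanged.
The spectrum is (\ref{spec}) restricted to $\Spin(8)$.

For the last step, take the 2A derivatives of \cite{G2} and replace the terms
with undifferentiated $\Psi$ by overall factors $e^{\Psi/2}$ and $e^\Psi$, as in
(\ref{nab}). Then (\ref{exp}) and (\ref{EH}) apply with $d=10$. This completes
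the proof of (a.) and (b.).

\section{10D, $\cN=1$ And $\cN=2$B Considerations}

\subsection{Multiplets of Minimal Size}

For $\cN=1$ the space $\bS$ is (\ref{256}), which gives the three superspins
familiar from the massive case \cite{FV,KV}. By (\ref{V}) an off-shell multiplet
has at least $256\cdot44=5{,}632+5{,}632$ components. The projector onto $\{44\}$
is the only rotation invariant projector of rank $44$. It is therefore fixed by
$\kappa$, which normalizes the rotation group. So it is even in the eight $b$'s,
and section \ref{loc} extends it to a local operator $X$ of dimension eight.
The same uniqueness shows that $X$ is real. The multiplet $\Phi=XU$ attains the
bound.

For $\cN=2$B, form ${\sf D}=\frac12(\D^{(1)}+i\D^{(2)})$ from the two real sets
of derivatives. The product ${\sf D}^{16}$ of its anticommuting components is
Lorentz invariant. With $U$ real, put
\begin{equation}
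\Phi=\bar{\sf D}^{16}\big({\sf D}^{16}+\Box^4\big)U~.
\end{equation}
At rest ${\sf D}^{16}=|16\rangle\langle0|$ and
$\bar{\sf D}^{16}=|0\rangle\langle16|$ in terms of the empty and filled Fock
states. Hence
\begin{equation}
\Phi=|0\rangle\big(\langle0|+\langle16|\big)U~,\qquad
\bar\Phi=|16\rangle\big(\langle0|+\langle16|\big)U~.
\end{equation}
The same covector appears in both, so $\dim Y=1$ and there are
$32{,}768+32{,}768$ components. The superfield obeys $\bar{\sf D}_\alpha\Phi=0$
and ${\sf D}^{16}\Phi=\Box^4\bar\Phi$. It is an analog of the reduced chiral
superfield of \cite{GSW}; an on-shell chiral superfield appears in 2B
supergravity \cite{HW}.

By (\ref{exp}), $\Psi$ is chiral as well. This is compatible with the argument
in chapter four of \cite{G2}, which shows that the extra spinor
$\lambda_\alpha$ cannot be set to zero. In the notation of that paper
$\bar\D_\alpha\Psi=\frac i2\psi_\alpha-27\bar\lambda_\alpha$, so chirality
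instead eliminates it through $\bar\lambda_\alpha=\frac i{54}\psi_\alpha$.

\subsection{A Necessary Condition for an Action}

Consider any off-shell multiplet in any of the four superspaces. A quadratic
action is a bilinear form $B_p$ that pairs the solutions of the constraints with
momenta $-p$ and $p$. We require it to be rational in $p$ and invariant under
Lorentz transformations and supersymmetry. It has {\em second order} if it
scales like $\int\varphi\,\Box\,\varphi$. It is {\em local} if
$B_p(u(-p),u'(p))$ is a polynomial whenever the solutions $u$ and $u'$ are
polynomial in $p$.

In other words, a local action becomes a local functional whenever the
constraints are solved by potentials. Every Lagrangian polynomial in the
components and their derivatives qualifies. So does (\ref{act}). Indeed $\Sigma$
has constant rank for $p\neq0$, so near each such $p$ a polynomial solution comes
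from a regular $U$. Then $B_p(u,u')$ is regular away from the origin, and hence
polynomial.

Let $B\neq0$ be local and of second order. Polynomial solutions span all
solutions at each $p\neq0$, so $B$ is a regular section of $M_{-p}\otimes M_p$
there. Identify the two factors by the dilatation with $s=i$. On $\ell$ we can
then write $B$ as a linear combination of terms
\begin{equation}
t^k\;(a_Ib_J\Phi^i|)\otimes(a_{I'}b_{J'}\Phi^{i'}|)~,\qquad k\geq0~,\qquad
2k+|J|+|J'|=2~,
\label{terms}
\end{equation}
where the last condition follows from (\ref{scale}).

Now set $t=1$. Split $V=V^+\oplus V^-$ into the eigenspaces of $\kappa$, which
are spanned by components with an even or an odd number of $b$'s. Let
$V_0\subset V^+$ be the span of the components $a_I\Phi^i|$. By (\ref{terms}),
\begin{equation}
B\;\in\;V_0\otimes V^+\;+\;V^+\otimes V_0\;+\;V^-\otimes V^-~.
\label{Bform}
\end{equation}
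Let $E\subset V$ be the space obtained by contracting the first factor of $B$
with all elements of $V^*$. It is non-zero and stable under rotations and
$\kappa$. It is also stable under the $\D$'s, because supersymmetry invariance
transfers a $\D$ from the second factor of $B$ to the first. Therefore
\begin{equation}
E=E^+\oplus E^-=\bS\otimes Y_B~,\qquad 0\neq Y_B\subset Y~,
\end{equation}
and $b_1$ exchanges $E^+$ and $E^-$.

Reduce the second factor of (\ref{Bform}) modulo $V_0\oplus V^-$. What remains
lies in $V_0\otimes(V^+/V_0)$. We conclude that, as representations of the
transverse group $\Spin(d-2)$,
\begin{equation}
E^+/(E^+\cap V_0)\quad\text{is a quotient of}\quad V_0^*~.
\label{key}
\end{equation}

\subsection{Absence of an Action in the Chiral Superspaces}

In the chiral superspaces the $a$'s form $\cN$ copies of one spinor of
$\Spin(8)$ and the $b$'s form $\cN$ copies of the other, with $\cN=1$ or $2$.
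Consider the transverse rotation generator
\begin{equation}
h=\tfrac12\,(J_{23}+J_{45}+J_{67}\pm J_{89})~.
\end{equation}
Choose the sign so that its eigenvalues on each octet of $a$'s are $+1$, $-1$
and six zeros. On each octet of $b$'s they are then $\pm\frac12$, four times
each. Write $\mu(\cdot)$ for the largest eigenvalue of $h$ on a representation.

The eigenvalues on $\Cl(a)$ lie between $-\cN$ and $\cN$. The same holds for
$V_0$ and its dual, so (\ref{key}) gives $\mu(E^+)\leq\cN$. On the Fock space,
$\mu(\bS)$ is half the sum of the positive eigenvalues on the $\D$'s, namely
$3\cN/2$. Thus $\mu(E)=3\cN/2+\mu(Y_B)$.

Since $h$ commutes with $\kappa$, there is an eigenvector $x$ of eigenvalue
$\mu(E)$ in $E^+$ or in $E^-$. Take combinations $b_\pm$ of the $b$'s with
eigenvalues $\pm\frac12$ and $\{b_+,b_-\}=1$. Then $b_+x=0$, and so
$b_-x\neq0$. One of $x$ and $b_-x$ lies in $E^+$. Therefore
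\begin{equation}
\tfrac32\,\cN+\mu(Y_B)-\tfrac12\;\leq\;\cN~,\qquad\text{that is,}\qquad
\mu(Y_B)\leq\tfrac12\,(1-\cN)~.
\end{equation}

Because $h$ is traceless, $\mu(Y_B)\geq0$. This already excludes $\cN=2$B. For
$\cN=1$ it forces $h$ to vanish on $Y_B$. Since $\mathfrak{so}(9)$ is simple,
$Y_B$ then consists of singlets. But (\ref{V}) and (\ref{256}) show that $Y$
contains no singlet. {\em Hence neither chiral superspace admits a non-zero
local action of second order.} The number $r$ played no role, and (c.) is
proved.

\subsection{Uniqueness in Eleven Dimensions}

The same condition can be applied in eleven dimensions, with $r=1$. From
(\ref{key}),
\begin{equation}
2^{16}\dim Y_B=2\dim E^+\leq4\dim V_0\leq4\cdot2^{16}~.
\end{equation}
A representation of $\Spin(10)$ of dimension at most four is trivial. So the
subspace $Z\subset\bS$ of section \ref{count} contains a singlet.

The representation $\Lambda^k\{16\}$ contains a singlet only for $k=0$ and
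$k=16$; see \cite{BdR} and equation (4.4) of \cite{G3}. Thus $Z$ has a non-zero
intersection with the span of $\up$ and $\dn$. This intersection is stable under
$\omega$, and on that span $\omega=W$, since $W\omega=\prod_js_j=1$. So $Z$
contains one of the two eigenvectors of $W$ in the span. These are precisely the
images of $\Sigma$ for $\varepsilon=\pm1$.

{\em Every 11D Nordstr\"om multiplet with a non-zero local second order action
therefore contains one of the two multiplets (\ref{Phi}),} and equals it if it
is irreducible. In that case $B$ at rest is an intertwiner of irreducible
Clifford modules. By Schur's lemma it is unique up to a factor, and covariance
fixes it at all other momenta. This proves (d.).

\section{Conclusion \& Possible Future Directions}

The Nordstr\"om supergravities of \cite{G2} were linearized and reducible, and
had no action. In the 11D and 2A superspaces, equations (\ref{Sig}),
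(\ref{act}), (\ref{nab}) and (\ref{exp}) remove all three limitations, with the
smallest possible number of components. In the $\cN=1$ and 2B superspaces
minimal multiplets also exist, but the Nordstr\"om superfield alone cannot have
a second order action. Two questions remain open.

\medskip\noindent
(a.) We have not considered couplings to matter or self-interactions of $\Phi$.
The higher spins in (\ref{spec}) should restrict them severely.

\medskip\noindent
(b.) The criterion of section \ref{loc} and the condition (\ref{key}) use little
besides covariance. It would be useful to extend them to prepotentials with
Lorentz indices and different dimensions, such as those of \cite{HNV} and the
candidates proposed in \cite{G3,G4,G5}. This would test whether a candidate
admits a local action, without expanding it in components.

\end{document}
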